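\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{On the largest linear superpositions allowed in a spin multiplet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The size of a linear superposition in a molecular nanomagnet is usually computed one molecule at a time. We show that its largest possible value is fixed by the total spin $S$ of the multiplet and by the sum of the constituent spins. For the measure based on the quantum Fisher information we obtain the maximum in closed form, allowing for noncollinear operators, and prove that for $S\ge 3/2$ only ideal two-sublattice ferrimagnets reach it. A second tight inequality limits the relative Fisher information. For the measure based on local distinguishability we find a sharp threshold, $\delta_c=2^{-(2S+1)}$, in the tolerated error $\delta$. Above it, the size can be proportional to the number of spins. Below it, the size is bounded however large the cluster is, and its maximum is of order $\ln[1/(\delta_c-\delta)]$. Applied to Cr$_7$Ni, these results show that its Fisher size is close to the largest one allowed, and correct the values reported for the other two measures.
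\end{abstract}

\maketitle

In a molecular nanomagnet, exchange interactions lock several ionic spins into a ground multiplet of total spin $S$ \cite{Gatteschi}. A linear superposition within that multiplet is a state of one effective spin, but also a correlated state of all the ions. How large it should be considered can be decided by means of the measures developed for macroscopic quantum states \cite{RMP}, such as the quantum Fisher information \cite{Frowis} and the number of subsystems that can tell the two components apart \cite{Korsbakken}.

Troiani and Zanardi evaluated these measures for a series of molecules \cite{TZ}. For high-spin systems they proposed, without proof, that the Fisher size is maximized by two antiparallel sublattices with maximal spins. For two $S=1/2$ molecules they found sizes well below the sum $\Sigma$ of the constituent spins, which is the bound that applies to arbitrary states. This leaves open how large a superposition can be at a given $S$, and whether a low spin is itself an obstacle. Here we answer both questions for arbitrary clusters and exchange couplings.

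Two lines of later work are closest to ours. The first concerns the Fisher information in the presence of symmetry. Its value for the staggered magnetization in the Lieb-Mattis singlet \cite{LM} is given in Ref.~\cite{Kaubruegger}. Yan {\it et al.} \cite{Yan} proved that this value, $4\Sigma(\Sigma+2)/3$, is the largest for that operator among singlets. They also treated plane-wave operators along a fixed axis, states of fixed magnetization, and symmetric mixtures. A superposition of opposite magnetizations belongs to none of these classes. We obtain the maximum for $S>0$, with an independent axis at each site. The second line concerns information shared by $n$ subsystems, which is known to become classical for large $n$ \cite{Bae,BPH,QR}. The general error bounds in Refs.~\cite{BPH,QR} decay as inverse powers of $n$. For the present problem we identify the classical limit, using the coherent-state inequality of Lieb and Solovej \cite{LS}, and prove that the best possible advantage over it is exponentially small in $n$, but not zero.

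Section I defines the measures. The bounds on the Fisher sizes are derived in Section II, and those on local distinguishability in Section III. Section IV applies them to high- and low-spin molecules, and Section V contains the conclusions.

\section{Size measures within a spin multiplet}

We consider $N$ spins ${\bf s}_i$ of arbitrary lengths $s_i$, with ${\bf S}=\sum_i{\bf s}_i$ and $\Sigma=\sum_i s_i$. A multiplet is any subspace that is irreducible under global rotations, with basis $|M\rangle$, $M=-S,\dots,S$. Unless stated otherwise, $S\ge1/2$ and
\begin{equation}\label{cat}
|\Psi\rangle=\frac{|\Psi_1\rangle+|\Psi_2\rangle}{\sqrt2},\qquad |\Psi_{1,2}\rangle=|M=\pm S\rangle .
\end{equation}
We call a multiplet {\it real} if time reversal maps it onto itself. Every multiplet of a Heisenberg Hamiltonian that is not degenerate with another one is real.

Suppose that the cluster can be split into sublattices $A$ and $B$ such that $S_A=\sum_{i\in A}s_i$ and $S_B=\sum_{i\in B}s_i$ satisfy $S_A-S_B=S$. The {\it Lieb-Mattis multiplet} is the one in which the sublattices have these maximal spins and the total spin is $S$. For $S_B>0$ it is the ground multiplet of ${\bf S}_A\cdot{\bf S}_B$. We write ${\bf S}^*={\bf S}_A-{\bf S}_B$.

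\subsection{Quantum Fisher information}

Let $X=\sum_i\hat{\bf n}_i\cdot{\bf s}_i$, with arbitrary unit vectors $\hat{\bf n}_i$, and let $\mathcal V_\Psi(X)$ be its variance. The absolute and relative sizes are \cite{Frowis,TZ}
\begin{equation}
D_{FI}=\max_X\frac{\mathcal V_\Psi(X)}{\Sigma},\quad
D_{RFI}=\frac{2\mathcal V_\Psi(X)}{\mathcal V_{\Psi_1}(X)+\mathcal V_{\Psi_2}(X)},
\end{equation}
where the second is evaluated for the $X$ that maximizes the first.

\subsection{Distinguishability by local measurements}

A measurement on a subsystem $A_l$ confuses $|\Psi_1\rangle$ and $|\Psi_2\rangle$ with the minimum probability
\begin{equation}
\varepsilon_l=\tfrac12-\tfrac14\|\rho_l^{(1)}-\rho_l^{(2)}\|_1 ,
\end{equation}
where $\rho_l^{(k)}$ is the reduced state of $|\Psi_k\rangle$. The size $D_{LM}(\Psi,\delta)$ is the largest number $n$ of subsystems in a partition of the spins such that $\varepsilon_l<\delta$ for all $l$ \cite{Korsbakken,TZ}. We denote by $D^*_{LM}(S,\delta)$ its supremum over all clusters, with any $N$, and over all their multiplets of spin $S$.

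\section{Largest sizes based on the Fisher information}

We define
\begin{equation}\label{vmax}
\mathcal V_{max}=S^2g^2+\frac{2S+1}{2S+3}\,(g^2-1),\qquad g=\frac{\Sigma+1}{S+1}.
\end{equation}

{\bf Result 1.} (a) For $S\ge3/2$, any multiplet and any $X$, one has $\mathcal V_\Psi(X)\le\mathcal V_{max}$. Equality holds if and only if the multiplet is a Lieb-Mattis one and $X=\pm S_z^*$.

(b) For $S=1/2$ or $S\ge5/2$, the same bound holds for every state of a real multiplet. It is attained by the state (\ref{cat}) of a Lieb-Mattis multiplet.

(c) For $S=1$ and any multiplet, $\mathcal V_\Psi(X)\le[3(\Sigma+1)^2-7]/5$. This is attained by the triplet formed by two sublattices with maximal and equal spins.

{\bf Result 2.} Let $S\ge3/2$, or let $S=1/2$ and the multiplet be real. If $\Sigma D_{FI}>S^2$, then
\begin{equation}\label{rfi}
D_{RFI}\le\frac{R_S}{1-S^2/(\Sigma D_{FI})},\quad R_S=1+\frac{S^2(2S+3)}{2S+1},
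\end{equation}
with equality for Lieb-Mattis multiplets.

Both results follow from two constraints on the transitions that a one-body operator can induce.

\subsection{Constraints on the transition strengths}

For real numbers $x_i$, let
\begin{equation}
{\bf T}=\sum_i x_i{\bf s}_i,\quad Q=\sum_i x_i^2s_i,\quad r=\sum_i x_i^2r_i ,
\end{equation}
where $r_i$ is defined by $\langle M|s_{i,z}|M\rangle=r_iM$. One has $\sum_ir_i=1$ and $r_i\le s_i/S$. Moreover,
$2S(S+1)r_i=\langle{\bf S}^2+{\bf s}_i^2-({\bf S}-{\bf s}_i)^2\rangle\ge-2Ss_i$, because the remaining spins add up to at most $S+s_i$. Hence
\begin{equation}\label{rq}
-Q/(S+1)\le r\le Q/S .
\end{equation}

Let $\mathcal P_J$ project on all the states of total spin $J$. By the Wigner-Eckart theorem \cite{CS}, there are numbers $\tau_+,\tau_0,\tau_-\ge0$ such that, within the multiplet and for any axis $\alpha$,
\begin{align}
T_\alpha\mathcal P_{S+1}T_\alpha&=[(S+1)^2-S_\alpha^2]\,\tau_+,\nonumber\\
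T_\alpha\mathcal P_{S}T_\alpha&=S_\alpha^2\,\tau_0,\label{we}\\
T_\alpha\mathcal P_{S-1}T_\alpha&=(S^2-S_\alpha^2)\,\tau_- .\nonumber
\end{align}
Here $S^2$ is the square of the quantum number, and $\tau_-=0$ for $S=1/2$. Summing over three orthogonal axes gives the strengths $W_+=(S+1)(2S+3)\tau_+$, $W_0=S(S+1)\tau_0$ and $W_-=S(2S-1)\tau_-$. We claim that
\begin{gather}
\frac{W_+}{\Sigma+S+2}+\frac{W_0}{\Sigma+1}+\frac{W_-}{\Sigma-S+1}\le Q,\label{master}\\
(2S+3)\tau_+=\tau_0+(2S-1)\tau_--r .\label{sum}
\end{gather}

To prove this, we add an auxiliary spin 1, with basis $|\alpha\rangle$ ($\alpha=x,y,z$) and matrices $(L_\gamma)_{\alpha\beta}=-i\epsilon_{\gamma\alpha\beta}$. With a vector operator ${\bf T}$ we associate the map $\hat T=\sum_\alpha|\alpha\rangle\otimes T_\alpha$. Its commutation relations with ${\bf S}$ read $({\bf L}+{\bf S})\hat T=\hat T{\bf S}$.

For a single site, $s_i-{\bf L}\cdot{\bf s}_i$ is nonnegative. It equals $s_i+1$ on the subspace where ${\bf L}+{\bf s}_i$ has spin $s_i$, whose projector is $\hat s_i\hat s_i^\dagger/[s_i(s_i+1)]$. Summing over sites gives
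\begin{equation}
\Sigma-{\bf L}\cdot{\bf S}\ \ge\ \sum_i\hat s_i\hat s_i^\dagger/s_i .
\end{equation}
By the Cauchy-Schwarz inequality, any vector $\eta$ then obeys
\begin{equation}\label{cs}
\|\hat T^\dagger\eta\|^2\le Q\sum_i\frac{\|\hat s_i^\dagger\eta\|^2}{s_i}\le Q\,\langle\eta|\Sigma-{\bf L}\cdot{\bf S}|\eta\rangle .
\end{equation}
Now write $\hat T|M\rangle=\eta_++\eta_0+\eta_-$, where the cluster has spin $S+1$, $S$ and $S-1$, respectively, so that $\|\eta_j\|^2=W_j$. In all three vectors ${\bf L}+{\bf S}$ has spin $S$. Therefore ${\bf L}\cdot{\bf S}$ takes the values $-S-2$, $-1$ and $S-1$, and $\Sigma-{\bf L}\cdot{\bf S}$ equals the denominators in Eq.~(\ref{master}). Let $W$ be the left side of that equation, and choose $\eta=(\Sigma-{\bf L}\cdot{\bf S})^{-1}\hat T|M\rangle$. Then $W=\langle\eta|\hat T|M\rangle\le\|\hat T^\dagger\eta\|\le\sqrt{QW}$, which proves Eq.~(\ref{master}).

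Equation (\ref{sum}) is a commutator sum rule of the usual kind. With ${\bf R}=\sum_ix_i^2{\bf s}_i$ one has $\hat T^\dagger{\bf L}\hat T=-i{\bf T}\times{\bf T}={\bf R}$, and so ${\bf R}\cdot{\bf S}=\hat T^\dagger(2+{\bf L}\cdot{\bf S})\hat T$. Its expectation value is $S(S+1)r=-SW_++W_0+(S+1)W_-$, as claimed.

Eliminating $\tau_+$ between the two relations gives
\begin{gather}
\frac{\tau_0}{g^2}+\frac{(4S^2-1)\,\tau_-}{(\Sigma+1)^2-S^2}\le\Gamma,\label{tri}\\
\Gamma=\frac{(\Sigma+S+2)Q+(S+1)r}{(\Sigma+1)(\Sigma+S+1)}\ge\frac{Q}{\Sigma+1}\ge-\frac rg ,\label{gam}
\end{gather}
where the last two inequalities follow from Eq.~(\ref{rq}).

\subsection{Absolute size}

\subsubsection{Reduction to three axes}

Within the multiplet, $\{s_{i,\alpha},s_{j,\beta}\}$ is a real linear combination of $\delta_{\alpha\beta}$, $\sum_\gamma\epsilon_{\alpha\beta\gamma}S_\gamma$ and $\{S_\alpha,S_\beta\}$, again by the Wigner-Eckart theorem. The second term is odd under time reversal, and is absent in a real multiplet. It also drops out of expectation values if $\langle{\bf S}\rangle=0$, as in the state (\ref{cat}) with $S\ge1$. One of these conditions holds in each case of Result 1.

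We choose axes that diagonalize the matrix $\langle\{S_\alpha,S_\beta\}\rangle$. The terms with $\alpha\ne\beta$ then vanish, and
\begin{equation}\label{dec}
\langle X^2\rangle=f_x+f_y+f_z,\quad f_\alpha=\Big\langle\Big(\sum_in_{i,\alpha}s_{i,\alpha}\Big)^2\Big\rangle .
\end{equation}
To each axis we apply the previous subsection, with $x_i=n_{i,\alpha}$. Since the $\hat{\bf n}_i$ are unit vectors, the three values of $Q$ add up to $\Sigma$, those of $r$ to 1, and hence those of $\Gamma$ to 1.

We omit the index $\alpha$ and set $\omega=S^2-\langle S_\alpha^2\rangle\in[0,S^2]$. Equation (\ref{we}) gives
\begin{equation}\label{f}
f=(S^2-\omega)\tau_0+(2S+1+\omega)\tau_++\omega\tau_- .
\end{equation}
With Eq.~(\ref{sum}), this becomes
\begin{align}
&(2S+3)f+(2S+1)r=(S+1)(2S^2+S+1-2\omega)\tau_0\nonumber\\
&\qquad\qquad+(2S+1)(2S-1+2\omega)\tau_--\omega r .\label{f2}
\end{align}
By Eqs.~(\ref{tri}) and (\ref{gam}), the right side is at most $\Gamma\,[\max(a_\omega,b_\omega)+\omega g]$, where
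\begin{align}
a_\omega&=(S+1)(2S^2+S+1-2\omega)\,g^2,\\
b_\omega&=\frac{2S-1+2\omega}{2S-1}\,[(S+1)^2g^2-S^2].
\end{align}
Note that $a_0=(2S+3)\mathcal V_{max}+2S+1$. Summing over the axes therefore yields $\langle X^2\rangle\le\mathcal V_{max}$, provided that each axis satisfies
\begin{equation}\label{need}
\max(a_\omega,b_\omega)+\omega g\le a_0 .
\end{equation}

\subsubsection{The cases $S\neq1$}

For $S=1/2$ one has $\omega=0$ and the term $b_\omega$ is absent, so Eq.~(\ref{need}) holds. In general $g\ge1$, which gives $a_\omega+\omega g<a_0$ for $\omega>0$. The function $b_\omega+\omega g$ increases with $\omega$, and only its largest value has to be checked.

In the state (\ref{cat}) with $S\ge3/2$, $\omega$ vanishes along $z$ and equals $S^2-S/2$ along $x$ and $y$. At the latter value, $a_0-b_\omega-\omega g$ equals
\begin{equation}
S\left[(S^2-1)g^2-(S-\tfrac12)g+S(S+1)\right],
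\end{equation}
which is positive because $S^2-1>S-1/2$. For an arbitrary state we take $\omega=S^2$, where the same difference is
\begin{equation}
\frac{S^2\left[2(S+1)(S-2)g^2-(2S-1)g+2S^2+2S-1\right]}{2S-1}.
\end{equation}
For $S\ge5/2$ the bracket exceeds $(S+1)(g-1)^2$. This proves the bounds in (a) and (b).

Equation (\ref{need}) is strict along $x$ and $y$ in case (a). Equality there requires $\Gamma=0$, and thus $Q=0$, for both axes. So $\hat{\bf n}_i=\pm\hat{\bf z}$, and the signs define two sublattices, with ${\bf T}={\bf S}_A-{\bf S}_B$. Since $b_0<a_0$, equality also requires $\tau_0=g^2$. The projection theorem gives $\tau_0=\langle({\bf T}\cdot{\bf S})^2\rangle/[S(S+1)]^2$. If the sublattices have spins $J_A$ and $J_B$, then
\begin{equation}
|{\bf T}\cdot{\bf S}|=|J_A-J_B|(J_A+J_B+1)\le S(\Sigma+1).
\end{equation}
Hence $\tau_0=g^2$ only if $J_A$ and $J_B$ are maximal and differ by $S$.

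Conversely, a Lieb-Mattis multiplet with $X=S^*_z$ has $\tau_0=g^2$, $\tau_-=0$, $r=1$ and $\langle X\rangle_\Psi=0$. Equations (\ref{sum}) and (\ref{f}) then give $\mathcal V_\Psi=\mathcal V_{max}$. This completes (a) and (b).

\subsubsection{The case $S=1$}

Let $\nu=\Sigma+1\ge2$. Equation (\ref{f2}) reads
\begin{equation}
5f+4r=(8-4\omega)\tau_0+(3+6\omega)\tau_-+(1-\omega)r .
\end{equation}
At $\omega=1$, Eq.~(\ref{tri}) bounds this by $3(\nu^2-1)\Gamma$. At $\omega=0$ it gives $2\nu^2\Gamma+r$. From $r\le Q$ one finds $r\le\nu(\nu+1)\Gamma/(\nu+4)\le(\nu^2-3)\Gamma$. The bound $3(\nu^2-1)\Gamma$ thus holds at both ends, and by linearity for all $\omega$. Summing over the axes gives $5\langle X^2\rangle\le3\nu^2-7$.

For two sublattices of spin $\Sigma/2$ and ${\bf T}={\bf S}^*$, one has $\tau_0=0$, $r=1$ and $W_++W_-=\langle{\bf T}^2\rangle=\nu^2-3$. With Eq.~(\ref{sum}), this gives $\tau_+=(\nu^2-4)/15$ and $\tau_-=(\nu^2-1)/3$. The state (\ref{cat}) is annihilated by $S_y$, so that $X=S_y^*$ has variance $4\tau_++\tau_-=(3\nu^2-7)/5$. This proves (c).

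\subsection{Relative size}

Let $\pm\bar X$ be the expectation values of $X$ in the two components, and $\bar{\mathcal V}$ the mean of their variances. Under the assumptions of Result 2, $\langle X^2\rangle_\Psi=\bar{\mathcal V}+\bar X^2$. Indeed, $X^2$ does not connect the components for $S\ge3/2$, and it is a multiple of the identity within a real doublet.

Only the $z$ axis contributes to $\bar X$, so $\bar X^2\le S^2\tau_0^{(z)}$. Equations (\ref{dec}), (\ref{f}) and (\ref{sum}) now give an uncertainty relation, valid for every $X$:
\begin{equation}\label{unc}
\bar{\mathcal V}\ge(2S+1)\sum_\alpha\tau_+^{(\alpha)}\ge\frac{2S+1}{2S+3}\left(\frac{\bar X^2}{S^2}-1\right).
\end{equation}
Inserting $\bar X^2\ge\mathcal V_\Psi-\bar{\mathcal V}$ yields $R_S\bar{\mathcal V}\ge\mathcal V_\Psi-S^2$, which is Eq.~(\ref{rfi}). All steps are equalities for a Lieb-Mattis multiplet with $X=S_z^*$.

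Averaging over independent random directions $\hat{\bf n}_i$ shows that $D_{FI}\ge1/3$ for any state. At fixed $S\neq1$, the largest $D_{RFI}$ among the multiplets of Result 2 therefore tends to the constant $R_S$ as $\Sigma\to\infty$.

\section{Largest size based on local measurements}

Throughout this section $d=2S+1$ and $\delta_c=2^{-d}$. The letters $c$ and $C$ denote positive constants that depend only on $S$, and may change from line to line.

{\bf Result 3.} (a) If $0<\delta\le d\,2^{-8S-1}$, then $D^*_{LM}=2S$. For $S=1/2$ this holds up to $\delta=(1-1/\sqrt2)/2$.

(b) If $\delta>\delta_c$, let $m$ be an odd integer with $m+1>Sd/\ln(\delta/\delta_c)$. Every Lieb-Mattis multiplet, with $N_A$ and $N_B$ spins in the sublattices, has
\begin{equation}
D_{LM}\ge\lfloor N_A/m\rfloor+\lfloor N_B/m\rfloor .
\end{equation}

(c) For all $0<\delta<\delta_c$,
\begin{equation}\label{log}
c\,\ln\frac1{\delta_c-\delta}\le D^*_{LM}(S,\delta)\le C\,\ln\frac1{\delta_c-\delta}.
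\end{equation}

The limitation arises because global rotations act separately on each subsystem. A subsystem that can tell up from down does so equally well along any axis. To express this, let $|u\rangle$ be the coherent state of the multiplet polarized along the unit vector $u$. Rotating the optimal measurement gives projectors $\Pi_l(u)$ on $A_l$, with $\Pi_l(u)+\Pi_l(-u)=1$, such that for every $u$
\begin{equation}\label{err}
\varepsilon_l=\tfrac12\sum_{\sigma=\pm}\langle\sigma u|\Pi_l(\sigma u)|\sigma u\rangle .
\end{equation}
Here $\Pi_l(u)$ is the outcome that is wrong for the state $|u\rangle$.

\subsection{Small errors}

As in monogamy-of-entanglement arguments \cite{TFKW}, we use the fact that measurements on different subsystems commute. Take $d$ subsystems, and assign to them coplanar axes $u_l$ at angles $\pi l/d$. The projectors $\Pi_\sigma=\prod_l\Pi_l(\sigma_lu_l)$, with $\sigma\in\{\pm\}^d$, add up to the identity. With $G_\sigma=\sum_l|\sigma_lu_l\rangle\langle\sigma_lu_l|$, Eq.~(\ref{err}) gives
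\begin{equation}\label{small}
\frac1d\sum_l\varepsilon_l=\frac1{2d}\sum_\sigma{\rm Tr}(\Pi_\sigma G_\sigma)\ge\frac12\min_\sigma\lambda_{min}(G_\sigma),
\end{equation}
where $\lambda_{min}$ is the lowest eigenvalue within the multiplet. For $S=1/2$ it equals $1-1/\sqrt2$.

For general $S$, represent the multiplet by $2S$ symmetrized spins $1/2$. Let $\xi_l$ be the symmetric projection of the product of spinors pointing along $-\sigma_ku_k$, with $k\ne l$. It has norm at most 1 and is orthogonal to $|\sigma_ku_k\rangle$ for $k\ne l$. Using $\sin(\theta/2)\ge\frac12\sin\theta$, one finds
\begin{equation}
|\langle\sigma_lu_l|\xi_l\rangle|\ge\prod_{k=1}^{d-1}\tfrac12\sin(\pi k/d)=d\,2^{-4S}.
\end{equation}
The basis dual to the $|\sigma_lu_l\rangle$ thus has norms at most $2^{4S}/d$, and $1/\lambda_{min}\le{\rm Tr}\,G_\sigma^{-1}\le2^{8S}/d$. By Eq.~(\ref{small}), $d$ subsystems cannot all have errors below $d\,2^{-8S-1}$. A ferromagnet of $2S$ spins $1/2$ has $D_{LM}=2S$, which completes (a).

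\subsection{Errors above the threshold}

We use the fact that a Lieb-Mattis multiplet has the structure of an optimal cloning and spin-flipping machine \cite{BHW}. Let $p_k$ be the probability that the sublattice projections in $|\Psi_1\rangle$ are $S_A-k$ and $-S_B+k$. The condition $S_+|\Psi_1\rangle=0$ gives $p_{k+1}/p_k=(2S_B-k)/(2S_A-k)$, with the normalized solution
\begin{equation}
p_k=d\int_0^1\! (1-p)^{2S}\binom{2S_B}{k}p^k(1-p)^{2S_B-k}\,{\rm d}p .
\end{equation}
Regard each spin as $2s_i$ symmetrized spins $1/2$. The constituents of $B$ are then reversed independently, with a common probability $p$ of density $d(1-p)^{2S}$. In $A$, the same number of reversals is spread uniformly over more constituents, so a majority vote errs no more often than in $B$.

A vote on $m$ constituents of $B$ fails when $p$ exceeds the median $\mu$ of $m$ uniform random numbers in $[0,1]$. The error is the mean of $(1-\mu)^d$ over a beta distribution with both parameters $(m+1)/2$, namely
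\begin{equation}
\prod_{k=0}^{2S}\frac{(m+1)/2+k}{m+1+k}\le\delta_c\,e^{Sd/(m+1)}<\delta .
\end{equation}
The same holds for $|\Psi_2\rangle$. Any $m$ spins of one sublattice contain at least $m$ constituents, and leftover spins can be added to any group. This proves (b).

\subsection{Errors below the threshold: upper bound}

Let the cluster be divided into $n$ subsystems. We add an auxiliary spin $S$, and couple it to the multiplet so as to form a singlet. Projecting this spin on $|{-u}\rangle$ leaves the cluster in $|u\rangle/\sqrt d$, up to a phase. After the relabeling $\Pi_l(u)\leftrightarrow\Pi_l(-u)$, the mean of the $\varepsilon_l$ is therefore the singlet expectation value of
\begin{equation}
H=\frac dn\sum_{l=1}^n\int {\rm d}u\;|u\rangle\langle u|\otimes\Pi_l(u),
\end{equation}
where ${\rm d}u$ is the normalized measure on the sphere. We will show that the lowest eigenvalue $E$ of $H$ obeys
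\begin{equation}\label{exp}
E\ge\delta_c-e^{-cn}\qquad\text{for }n\ge C .
\end{equation}
If all $\varepsilon_l<\delta$, then $E<\delta$, and the upper bound in Eq.~(\ref{log}) follows.

\subsubsection{The classical problem}

Consider first $h=d\int {\rm d}u\,w(u)|u\rangle\langle u|$, for a function with $w\ge0$ and $w(u)+w(-u)=1$. Let $e_0\le e_1$ be its two lowest eigenvalues and $\psi_0$ its ground state. Set $q(u)=|\langle u|\psi_0\rangle|^2$ and $\Delta(u)=q(u)-q(-u)$. Choose a set $\Omega$ that contains one point of each antipodal pair, and on which $\Delta\ge0$. Then
\begin{equation}\label{e0}
e_0=d\int_{-\Omega}q+d\int_\Omega\Delta\,w .
\end{equation}

We need the following theorem. For any convex function $\varphi$ on $[0,1]$, the integral $\int {\rm d}u\,\varphi(|\langle u|\psi\rangle|^2)$ is maximized over unit vectors $\psi$ by the coherent states \cite{LS}. If $\varphi$ is not affine, they are the only maximizers (Ref.~\cite{Frank}, Theorem 4; see also Ref.~\cite{KNOT}).

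Take $\varphi(q)=\max(t-q,0)$ with $t=2^{-2S}$, so that $\int_{-\Omega}q\ge t/2-\int\varphi(q)$. For a coherent state, $q<t$ on a hemisphere and the right side equals $\delta_c/d$. The first term of Eq.~(\ref{e0}) is thus at least $\delta_c$, with equality only if $\psi_0$ is coherent. In particular,
\begin{equation}\label{loss}
0\le\int_\Omega\Delta\,w\le e_0-\delta_c .
\end{equation}

There is also a $\kappa>0$, depending only on $S$, such that $e_0\le\delta_c+\kappa$ implies
\begin{equation}\label{stab}
e_1\ge\delta_c+\kappa,\qquad\int_{|\Delta|\le t}{\rm d}u\le Ct\quad\text{for all }t>0 .
\end{equation}
To see this, take any sequence of functions $w$ with $e_0\to\delta_c$. The first term of Eq.~(\ref{e0}) equals $\frac d2\int\min[q(u),q(-u)]$, and is continuous in $\psi_0$. Along a subsequence, $\psi_0$ therefore tends to a coherent state, which we take along $z$. Then $\Delta$ converges uniformly, with its derivatives, to
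\begin{equation}
\Delta_0(u)=\left(\frac{1+u_z}2\right)^{2S}-\left(\frac{1-u_z}2\right)^{2S}.
\end{equation}
This function vanishes only on the equator, with nonzero gradient, so the second property eventually holds with a fixed $C$. By Eq.~(\ref{loss}), $w$ tends in $L^1$ to the indicator of the southern hemisphere. The limit of $h$ is diagonal in $M=S-k$, with eigenvalues $\delta_c\sum_{j\le k}\binom dj$, so $e_1\to(d+1)\delta_c$. Hence no sequence can violate Eq.~(\ref{stab}) with $\kappa\to0$ and $C\to\infty$.

\subsubsection{Reduction to a product state}

We may assume $E\le\delta_c$. Let $\Phi$ be a ground state of $H$. Among the unit vectors $\psi\otimes\phi$, with $\phi=\bigotimes_l\phi_l$, choose one with the largest overlap with $\Phi$. The linear functional $F(\cdot)=\langle\Phi|\cdot\rangle/\langle\Phi|\psi\otimes\phi\rangle$ obeys $F(H\,\cdot)=EF(\cdot)$. On product vectors, its modulus is at most the norm.

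Let $\chi=(\chi_l)$ and $\chi'=(\chi'_l)$ be families of vectors orthogonal to the $\phi_l$, and put $\|\chi\|^2=\sum_l\|\chi_l\|^2$. Denote by $\phi[\chi]$ and $\phi[\chi,\chi']$ the coefficients of $t$ and $tt'$ in $\bigotimes_l(\phi_l+t\chi_l+t'\chi_l')$. As in the generalized Schmidt decomposition \cite{CHS}, maximality in each factor gives
\begin{equation}\label{stat}
F(\xi\otimes\phi)=\langle\psi|\xi\rangle,\qquad F(\psi\otimes\phi[\chi])=0 .
\end{equation}
For complex $|t|\le1/\|\chi\|$ and $|t'|\le1/\|\chi'\|$, the product above has norm at most $e^2$. Cauchy's estimates then give
\begin{align}
|F(\xi\otimes\phi[\chi])|&\le\lambda\,\|\xi\|\,\|\chi\|,\label{c1}\\
|F(\xi\otimes\phi[\chi,\chi'])|&\le e^2\,\|\xi\|\,\|\chi\|\,\|\chi'\|,\label{c2}
\end{align}
where $\lambda\le e^2$ is defined as the best constant in Eq.~(\ref{c1}).

Expand $H=\frac1n\sum_{l,\mu}Y_\mu\otimes Z_l^\mu$ in an orthonormal basis of $d^2$ Hermitian matrices $Y_\mu$. Here $Z_l^\mu=d\int {\rm d}u\,\langle u|Y_\mu|u\rangle\Pi_l(u)$ has norm at most $d$. Let $\zeta_l^\mu$ be the component of $Z_l^\mu\phi_l/n$ orthogonal to $\phi_l$, and let $\zeta=\max_\mu\|\zeta^\mu\|\le d/\sqrt n$. Finally, let $h$ be the classical operator defined by
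\begin{equation}
w=\frac1n\sum_lw_l,\qquad w_l(u)=\|\Pi_l(u)\phi_l\|^2 .
\end{equation}
Subtracting from each $Z_l^\mu$ its mean value in $\phi_l$, one obtains
\begin{align}
(H-h)\,\xi\otimes\phi&=\sum_\mu Y_\mu\xi\otimes\phi[\zeta^\mu],\\
(H-h)\,\xi\otimes\phi[\chi]&=\sum_\mu Y_\mu\xi\otimes\big(\langle\zeta^\mu|\chi\rangle\,\phi\nonumber\\
&\qquad+\phi[\chi^\mu]+\phi[\chi,\zeta^\mu]\big).
\end{align}
The family $\chi^\mu$ comes from the action of $Z_l^\mu$ on $\chi_l$, and $\|\chi^\mu\|\le2d\|\chi\|/n$. Applying $F$ to these identities, and using Eqs.~(\ref{stat})--(\ref{c2}), we find
\begin{gather}
\|(h-E)\psi\|\le C\lambda\zeta,\label{one}\\
|F((h-E)\xi\otimes\phi[\chi])|\le C(\zeta+\lambda/n)\|\xi\|\,\|\chi\| .\label{two}
\end{gather}

Since $E\le\delta_c\le e_0$, Eq.~(\ref{one}) gives $e_0-E\le C\lambda\zeta\le C/\sqrt n$. For large $n$, Eq.~(\ref{stab}) therefore applies, and $e_1-E\ge\kappa$. Equation (\ref{one}) then also gives $|\langle\psi_0|\psi\rangle|\ge1/2$. Every unit vector is thus a multiple of $\psi$ plus a vector orthogonal to $\psi_0$, of norm at most 3. The latter can be written as $(h-E)\xi$, with $\|\xi\|\le3/\kappa$.

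The multiple of $\psi$ does not contribute to Eq.~(\ref{c1}), because of Eq.~(\ref{stat}). So Eq.~(\ref{two}) implies $\lambda\le C(\zeta+\lambda/n)$, and $\lambda\le C\zeta$ for large $n$. We conclude that
\begin{equation}\label{second}
e_0-E\le C\zeta^2 .
\end{equation}

\subsubsection{Cost of the quantum fluctuations}

Because $\Pi_l(-u)=1-\Pi_l(u)$, the operator $Z_l^\mu$ is a multiple of the identity plus an integral of $\Pi_l(u)$ over $\Omega$, with a bounded weight. Hence $n\|\zeta_l^\mu\|\le C\int_\Omega\sqrt{w_l}$. For any $0<\eta\le1/2$, the Cauchy-Schwarz inequality gives
\begin{equation}
\zeta^2\le\frac Cn\int_\Omega\frac{1}{\Delta+\eta}\;\int_\Omega(\Delta+\eta)\,w .
\end{equation}
The first integral is at most $C\ln(1/\eta)$, by Eq.~(\ref{stab}). The second is at most $e_0-\delta_c+\eta$, by Eq.~(\ref{loss}). With Eq.~(\ref{second}), there is thus a constant $C_1$, depending only on $S$, such that
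\begin{equation}
e_0-E\le\frac{C_1\ln(1/\eta)}{n}\,(e_0-\delta_c+\eta).
\end{equation}
For $\eta=e^{-n/C_1}$ the prefactor equals 1 and $e_0$ cancels, leaving $E\ge\delta_c-\eta$. This is Eq.~(\ref{exp}). None of the constants depends on the dimensions of the subsystems.

\subsection{Errors below the threshold: lower bound}

It remains to construct, for each $n$, a multiplet with $n$ subsystems whose errors are below $\delta_c-e^{-Cn}$. We slightly weaken a measurement of the spin direction, as in Ref.~\cite{Banaszek}, and share the remaining coherence among the subsystems.

Each subsystem receives a qubit on which rotations act trivially, and two spins of integer length $j$. For a rotation $\mathcal R$, let $\varrho_{\mathcal R}$ be the product of coherent states of these spins along $\mathcal R\hat{\bf z}$ and $\mathcal R\hat{\bf x}$. Let $|{\rm W}\rangle$ be the symmetric state of the $n$ qubits with one excitation. For $0<a\le1/2$ we define
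\begin{gather}
K=\sqrt{1-a^2}\,|0\dots0\rangle\langle S|+a\,|{\rm W}\rangle\langle S-1|,\\
\mathcal E(\rho)=d\int {\rm d}\mathcal R\;KU_{\mathcal R}^\dagger\rho\,U_{\mathcal R}K^\dagger\otimes\varrho_{\mathcal R}^{\otimes n}.
\end{gather}
The map $\mathcal E$ is covariant. It preserves the trace by Schur's lemma, since ${\rm Tr}\,K^\dagger K=1$.

As $j\to\infty$, each subsystem can estimate $\mathcal R$ with arbitrary precision, and then measure its qubit. By continuity, the error of this procedure tends to
\begin{equation}\label{elim}
\varepsilon=\frac12-\frac d4\int {\rm d}u\,\|\sigma(u)-\sigma(-u)\|_1 ,
\end{equation}
where $\sigma(u)$ is the one-qubit reduction of $K|u\rangle\langle u|K^\dagger$.

The diagonal elements of $\sigma(u)-\sigma(-u)$ differ from $\Delta_0(u)$ and from 0 by at most $Ca^2$. The off-diagonal element of $\sigma(u)$ is $a\sqrt{(1-a^2)/n}\,\langle S-1|u\rangle\langle u|S\rangle$. Its phase is the azimuth of $u$, so the moduli for $u$ and $-u$ add up in the difference. For $|u_z|\le1/2$ their sum is at least $b=ca/\sqrt n$, where we take $c\le1/2$.

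The trace norm in Eq.~(\ref{elim}) is at least the difference of the two eigenvalues. It is therefore at least $|\Delta_0|-Ca^2$ everywhere, and at least $(\Delta_0^2+b^2)^{1/2}-Ca^2$ for $|u_z|\le1/2$. Since $|\Delta_0|\le C|u_z|$, the square root exceeds $|\Delta_0|$ by at least $cb^2/|u_z|$ when $b\le|u_z|\le1/2$. Using $d\int|\Delta_0|=2-4\delta_c$, we obtain
\begin{equation}
\varepsilon\le\delta_c-a^2\left(\frac cn\ln\frac1a-C\right).
\end{equation}
Choose $a=e^{-C_2n}$, with $C_2$ large enough that the bracket exceeds 2. For a sufficiently large $j$, all errors are then below $\delta_c-e^{-2C_2n}$.

Finally, the Choi operator of $\mathcal E$ is rotationally invariant, and so is its canonical purification. This purification defines an isometry that commutes with rotations, and maps the spin $S$ into the $n$ subsystems and a finite-dimensional environment. The subsystems carry only integer spins, and the environment only spins that differ from $S$ by integers. Each of them can therefore be embedded in a sufficiently large block of spins $1/2$. We attach the environment to one subsystem, which cannot increase its error. The image of the isometry is the required multiplet. Together with $D^*_{LM}\ge1$, this proves the lower bound in Eq.~(\ref{log}).

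\section{Application to molecular nanomagnets}

Table \ref{tab} compares the sizes reported in Ref.~\cite{TZ} with Eq.~(\ref{vmax}).

\begin{table}[t]
\begin{tabular}{l|ccccc}
\hline\hline
Molecule & $\ S\ $ & $\ \Sigma\ $ & $\ D_{FI}\ $ & $\ \mathcal V_{max}/\Sigma\ $ & Ratio\\
\hline
Mn$_{12}$(1) & 10 & 22 & 14.4 & 20.01 & 0.72\\
Mn$_{12}$(2) & 10 & 22 & 19.3 & 20.01 & 0.96\\
Fe$_8$ & 10 & 20 & 16.5 & 18.34 & 0.90\\
Mn$_6$ & 12 & 18 & 16.0 & 17.15 & 0.93\\
Fe$_4$ & 5 & 10 & 8.603 & 8.603 & 1.00\\
Cr$_7$Ni & 1/2 & 23/2 & 3.986 & 4.486 & 0.89\\
\hline\hline
\end{tabular}
\caption{\label{tab} Sizes $D_{FI}$ quoted from Ref.~\cite{TZ}, the upper bound of Result 1, and their ratio. The two rows for Mn$_{12}$ refer to the two sets of exchange couplings used there.}
\end{table}

\subsection{High-spin molecules}

Result 1(a) proves the criterion proposed in Ref.~\cite{TZ} for every $S\ge3/2$, and shows that the optimum is unique up to the choice of sublattices. No frustrated or chiral multiplet, and no noncollinear operator, can do as well. For the high-spin molecules in the table, Result 1(b) adds that no other state of a real multiplet can exceed the bound. The exception is $S=1$, where the maximum exceeds Eq.~(\ref{vmax}) by $[(\Sigma+1)^2-4]/5$ and is reached with balanced sublattices.

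For large clusters and $S\ne1$, the bound on $D_{FI}/\Sigma$ tends to
\begin{equation}
\frac{2S^2+S+1}{(S+1)(2S+3)} .
\end{equation}
Adding compensated spins at fixed $S$ can therefore increase $D_{FI}$ without limit. By Eq.~(\ref{unc}), the fluctuations within each component then grow at the same rate. For $S=10$, the largest relative size tends to $R_{10}\simeq110.5$.

Result 3 gives a precise meaning to a high spin as far as local measurements are concerned. At the tolerance $\delta=10^{-2}$ used in Ref.~\cite{TZ}, $D_{LM}$ can be proportional to $N$ if $S\ge3$. It is bounded independently of $N$ if $S\le5/2$.

\subsection{Low-spin molecules}

For a real doublet, the results reduce to
\begin{equation}
D_{FI}\le\frac{2(\Sigma+1)^2-3}{6\Sigma},\quad D_{RFI}\le\frac{6\Sigma D_{FI}}{4\Sigma D_{FI}-1},
\end{equation}
and to $D_{LM}=1$ for $\delta\le0.146$. A superposition with $S=1/2$ can thus be macroscopic according to the first measure, with $D_{FI}\simeq\Sigma/3$, while the other two remain of order one.

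The ground doublet of the Cr$_7$Ni exchange Hamiltonian is nondegenerate \cite{LM}, and hence real. Its reported $D_{FI}$ is only 35\% of $\Sigma$, but it is 89\% of the largest value allowed, about the same fraction as for Fe$_8$. The other two values given for this molecule in Ref.~\cite{TZ} cannot hold for an isotropic doublet. The reported variance, 45.836, implies $D_{RFI}\le1.51$ rather than 2.668. At $\delta=10^{-2}$, $D_{LM}$ equals 1 rather than 2.

The assumption of a real multiplet is needed in Result 1 for $S=1/2$. The chiral doublet of the spin triangle in V$_{15}$ has a variance of $7/4$ \cite{TZ}, whereas $\mathcal V_{max}=19/12$ for $\Sigma=3/2$. Result 3 requires no such assumption.

\section{Summary and conclusions}

We have determined how large a superposition of the polarized states of a spin multiplet can be. The bounds on the absolute and relative Fisher sizes are exact at finite $N$. For $S\ne1$ they are reached by the ground states of a Heisenberg Hamiltonian, whenever the spins can be divided into two sublattices whose sums differ by $S$. The largest size based on local measurements equals $2S$ at small errors, diverges logarithmically as the error approaches $2^{-(2S+1)}$, and is extensive beyond that value.

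Some questions remain. We have not obtained the largest Fisher size for chiral doublets, nor for arbitrary states with $S=3/2$ or $S=2$. The constants in Eq.~(\ref{log}) are not explicit. The multiplets that realize the logarithmic growth are ground multiplets of isotropic Hamiltonians, such as minus their projectors, but we do not know whether two-spin exchange is enough to produce them. The upper bounds rely on the two components belonging to one multiplet of definite total spin. Anisotropies strong enough to mix different multiplets are therefore a possible way to exceed them.

\end{document}
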